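\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bj}{\mathbf j}
\newcommand{\bq}{\mathbf q}
\newcommand{\bw}{\mathbf w}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\bp}{\boldsymbol\varphi}
\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Detachment in fluid-plate interaction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
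We consider a compressible viscous fluid enclosed between a rigid bottom and an elastic plate which may touch it. Trifunovi\'c showed that the pressure removes all contact in finite time, and that a localized force removes it at a prescribed point. We derive both results from one short estimate of the remainder in his contact inequality. We also replace the multi-layered construction of weak solutions by a single sequence of Galerkin solutions, with no operator splitting, domain extension or pressure estimates at the boundary. The construction bounds the logarithm of the height in $L^1$ at all times. Its continuity in time, which is asserted in the original existence theorem but plays no role in detachment, is not obtained.
\end{abstract}

\maketitle

\section{The model}

Let $\Gamma$ be a flat two-dimensional torus and $G_T:=(0,T)\times\Gamma$. A plate at height $\eta(t,x)\ge0$ covers a fluid which occupies
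\[
\Omega^\eta(t):=\{(x,z):x\in\Gamma,\ 0<z<\eta(t,x)\},\qquad Q_T^\eta:=\bigcup_{0<t<T}\{t\}\times\Omega^\eta(t).
\]
The density $\rho$ and the velocity $\bu=(\bu',u_3)$ solve
\begin{equation}\label{fluid}
\partial_t\rho+\dv(\rho\bu)=0,\qquad \partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma=\dv\bS(\nabla\bu)
\end{equation}
in $Q_T^\eta$, where $\bS(\nabla\bu):=\mu(\nabla\bu+\nabla^\tau\bu)+(\lambda-\frac{2\mu}3)\dv\bu\,\mathbb I$ with $\mu>0$ and $\lambda\ge0$. The plate is driven by the fluid stress and by an outer force $F$, and the fluid adheres to both walls:
\begin{equation}\label{plate}
\begin{gathered}
\partial_t^2\eta+\Delta^2\eta=F+\ez\cdot\big(\rho^\gamma\mathbb I-\bS(\nabla\bu)\big)\big|_{z=\eta}(-\nabla\eta,1),\\
\bu|_{z=0}=0,\qquad \bu|_{z=\eta}=\partial_t\eta\,\ez .
\end{gathered}
\end{equation}
Throughout, $\gamma>3$, the horizontal gradient is $\nabla'$, and
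\[
\nu:=\tfrac{4\mu}3+\lambda,\qquad \zeta:=z/\eta .
\]

\section{Weak formulation and main results}

We use the framework of \cite{T}. Let $H^1_{0z}(\Omega^\eta)$ consist of those $f\in H^1(\Omega^\eta)$ whose trace vanishes on $\{\eta>0\}\times\{0\}$. The trace of such an $f$ on the graph of $\eta$ is $\int_0^\eta\partial_zf\,dz$. The initial height, plate velocity, density and momentum satisfy
\begin{equation}\label{data}
\begin{gathered}
\eta_0\in H^2(\Gamma),\quad \eta_0>0\text{ a.e.},\quad \ln\eta_0\in L^1(\Gamma),\quad v_0\in L^2(\Gamma),\quad 0\le\rho_0\in L^\gamma(\Omega^{\eta_0}),\\
m:=\int\rho_0>0,\quad \bq_0=0\text{ on }\{\rho_0=0\},\quad |\bq_0|^2/\rho_0\in L^1(\Omega^{\eta_0}).
\end{gathered}
\end{equation}
We introduce the following functions of time:
\begin{align*}
E&:=\int_{\Omega^\eta}\Big(\frac{\rho|\bu|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)+\frac12\int_\Gamma\big(|\partial_t\eta|^2+|\Delta\eta|^2\big),\qquad
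D:=\int_{\Omega^\eta}\bS(\nabla\bu):\nabla\bu,\\
M&:=\int_{\Omega^\eta}\zeta\rho u_3+\int_\Gamma\partial_t\eta,\qquad
P:=\int_{\Omega^\eta}\frac{\rho^\gamma+\rho u_3^2}{\eta},\qquad
W:=\int_0^t\!\int_\Gamma F\partial_t\eta,\\
R&:=\int_{\Omega^\eta}\zeta\rho u_3\,\frac{\partial_t\eta+\bu'\cdot\nabla\eta}{\eta}
+\int_{\Omega^\eta}\frac{\nabla\eta}{\eta}\cdot\Big[\Big(\lambda-\frac{2\mu}3\Big)\frac{\bu'}\eta-\mu\zeta(\partial_z\bu'+\nabla'u_3)\Big].
\end{align*}
The values of $E$ and $M$ on the initial data are $E_0$ and $M_0$. For a time-independent $F\in L^1(\Gamma)$, the work is understood as $W(t)=\int_\Gamma F(\eta(t)-\eta_0)$.

\begin{mydef}[\textbf{Weak solution}]\label{def}
A triple $(\rho,\bu,\eta)$ is a weak solution of \eqref{fluid}--\eqref{plate} on $(0,T)$ if the following hold.
\begin{enumerate}
\item We have $\eta\in L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2)$, $\eta(0)=\eta_0$, $\rho\ge0$, $\bu\in L^2(0,T;H^1_{0z}(\Omega^\eta))$, $E\in L^\infty(0,T)$ and $P\in L^1(0,T)$. For every $t$, $\int\rho(t)=m$ and $\eta(t)>0$ a.e., and $\sup_t\|\ln\eta(t)\|_{L^1}<\infty$.
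\item The trace of $\bu$ on the graph is $\partial_t\eta\,\ez$.
\item If $b\in C[0,\infty)$ is bounded, $b(0)=0$ and $B'(s)=b(s)/s^2$, then for all $\varphi\in C_c^\infty([0,T)\times\Gamma\times\R)$
\[
\int_{Q_T^\eta}\rho B(\rho)(\partial_t\varphi+\bu\cdot\nabla\varphi)=\int_{Q_T^\eta}b(\rho)\dv\bu\,\varphi-\int_{\Omega^{\eta_0}}\rho_0B(\rho_0)\varphi(0).
\]
\item Call a smooth pair $(\bp,\psi)$, vanishing near $t=T$, \emph{admissible} if $\bp|_{z=0}=0$ and $\bp|_{z=\eta}=\psi\ez$. For all admissible pairs,
\begin{align*}
\cL(\bp,\psi):={}&\int_{Q_T^\eta}\big(\rho\bu\cdot\partial_t\bp+\rho\bu\otimes\bu:\nabla\bp+\rho^\gamma\dv\bp-\bS(\nabla\bu):\nabla\bp\big)\\
&+\int_{G_T}(\partial_t\eta\,\partial_t\psi-\Delta\eta\Delta\psi+F\psi)+\int_{\Omega^{\eta_0}}\bq_0\cdot\bp(0)+\int_\Gamma v_0\psi(0)=0 .
\end{align*}
\item The contact inequality holds for a.a.\ $t$:
\begin{equation}\label{contact}
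\int_0^t\!\int_\Gamma F+\int_0^tP-\nu\int_\Gamma\ln\eta(t)\le\int_0^tR+M(t)-M_0-\nu\int_\Gamma\ln\eta_0 .
\end{equation}
\item The energy inequality holds for a.a.\ $t$:
\begin{equation}\label{energy}
E(t)+\int_0^tD\le E_0+W(t).
\end{equation}
\end{enumerate}
\end{mydef}

Every weak solution in the sense of \cite[Definition 2.1]{T} is one in this sense. The first theorem supplies solutions to which the other two apply.

\begin{thm}[\textbf{Global existence}]\label{main1}
For data \eqref{data}, $T>0$ and $F\in L^1(0,T;L^2(\Gamma))$, a weak solution exists on $(0,T)$.
\end{thm}

The main result is the following one. For $h=0$ it is the detachment theorem of \cite{T}.

\begin{thm}[\textbf{Detachment of all contact}]\label{main2}
Assume \eqref{data} and let $h\ge0$. Suppose that one of the following holds:
\begin{enumerate}
\item $F\in L^1(0,\infty;L^2(\Gamma))$;
\item $F\in L^1(\Gamma)$, $\|F\|_{L^1}\le K$ and $\int_\Gamma F>-A$, where $K$ is arbitrary and $A>0$ is given by \eqref{A} and \eqref{X2} in terms of the initial data, $\Gamma$, $\gamma$, $h$ and $K$.
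\end{enumerate}
Then there is $T_*<\infty$ such that every weak solution on $(0,\infty)$ satisfies $\min_\Gamma\eta(t)>h$ at some time $t\in(0,T_*)$.
\end{thm}

\begin{thm}[\textbf{Detachment at a point}]\label{main3}
Assume \eqref{data} and let $x_0\in\Gamma$, $T>0$. There is a force $0\le F\in C^\infty(\Gamma)$ for which every weak solution on $(0,T)$ satisfies $\eta(t,x_0)>0$ at some time $t\in(0,T)$.
\end{thm}

\begin{rem}\rm
The statements differ from those of \cite{T} in two respects.

(1) The bound $K$ does not appear in the statement of \cite[Theorem 2.2(2)]{T}, but the proof there imposes $\|F\|_{L^1}\le E_0$. This is our case $K=E_0$. We do not claim a threshold independent of $K$ for forces of both signs. No such bound is needed if $\int_\Gamma F\ge0$. None is needed if $F\le0$ either, since then $\|F\|_{L^1}=-\int_\Gamma F$ and we may take $K=1$ and the threshold $\min\{A,1\}$.

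(2) In \cite{T} the definition requires $\ln\eta\in C([0,T];L^1)$, whereas we require only a bound. This makes Theorems \ref{main2} and \ref{main3} stronger, but Theorem \ref{main1} falls short of \cite[Theorem 2.1]{T} in this one property. There the continuity is deduced from the last lemma of the appendix, which asserts that it passes to uniform limits of functions $\eta_n$ with $\ln\eta_n$ bounded in $C([0,T];L^1)$. That assertion fails. For a bump function $b\ge0$ and small $t$, take
\[
\eta(t,x)=|x|^2\exp\big(-t^{-2}b(x/t)\big),\qquad\eta(0,x)=|x|^2,\qquad\eta_n=\eta+1/n .
\]
Then $\|\ln\eta(t)-\ln\eta(0)\|_{L^1}=\int b$ for all small $t>0$. We do not know whether the continuity holds for the solutions.
\end{rem}

\section{Literature review and discussion}

Weak solutions for a compressible fluid and an elastic shell were first constructed by Breit and Schwarzacher \cite{BS}, up to the time when the geometry degenerates. Their work builds on the theory of Lions \cite{L} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Contact has since been excluded for incompressible fluids under a beam \cite{GH,Liu}, and for sufficiently regular compressible flows in two dimensions \cite{BR}. Weak solutions which continue through possible contact were obtained in \cite{CGH,KMT}.

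The closest work is that of Trifunovi\'c \cite{T}, and we know of no other proof of his theorems. The notion of solution and the inequality \eqref{contact} are his. So are the two mechanisms of detachment: the impulse of the pressure grows like $t$ while the remainder grows like $\sqrt t$, and a force concentrated at a contact point does almost no work. We simplify the analysis in three places.

\begin{enumerate}
\item \textbf{The remainder.} In \cite{T}, four groups of terms in $R$ are estimated separately, one of them by absorption into $P$, with the help of five technical lemmas. We write $R$ as a sum of products of two $L^2$ functions, and H\"older's inequality gives $|R|\le C(D+\sqrt D)$ at each time. The same factorization passes $R$ to the limit. The Korn and Hardy inequalities in Lemma \ref{static} also appear in \cite{T}. The inequality for $|\nabla\eta|^2/\eta$ goes back to Lions and Villani \cite{LV}; see also \cite{GH,T}. Sections \ref{sec5} and \ref{sec6} and the appendix contain the complete proof of detachment, independently of Section \ref{sec4}.
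\item \textbf{The construction.} Following \cite{MMNRT}, the scheme in \cite{T} splits the system, enlarges the domain, penalizes the coupling, damps the plate and solves an obstacle problem. Three limits follow those needed for the sub-problems. We use a Galerkin basis which moves with the plate, a familiar device (cf.\ \cite{CDEG}), together with the artificial diffusion of \cite{FNP} and a soft barrier (cf.\ \cite{KMT}). All parameters are tied to one index, so compactness of the density is proved once. For this we use Lions' effective viscous flux argument, written out in full.
\item \textbf{The pressure at the boundary.} Concentration of the pressure on the plate is excluded in \cite{BS,T} by the method of Kuku\v cka \cite{K}. We avoid this step. We pass to the limit only with test functions that are divergence free near the boundary, much as Feireisl \cite{F} does for rigid bodies, and recover the remaining ones in the limit equation.
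\end{enumerate}

\section{Construction of weak solutions -- proof of Theorem \ref{main1}}\label{sec4}

Functions on the fluid domain, including $\nabla\bu$, $\nabla\rho$ and $1/\eta$, are extended by zero. Constants $C$ are independent of all approximation parameters, and $\|\cdot\|_s$ is the $L^s$ norm in space-time.

\subsection{The approximate problem}
For a large integer $k$ put
\[
\eps:=k^{-6},\qquad\sigma:=\eps^3,\qquad f_k(s):=2k^7(1/k-s)^+ .
\]
Let $P_k$ be the $L^2$ projection onto the space $Y_k$ of trigonometric polynomials on $\Gamma$ of degree at most $k$. Let $Z_n$ be the space of vector fields on $\Gamma\times(0,1)$ with components in the span of $y(x)\sin(\pi l\zeta)$, where $y\in Y_n$ and $l\le n$. We choose $n=n_k$ in Section \ref{cons}. The data are
\[
\eta_0^k:=P_k\eta_0+\|P_k\eta_0-\eta_0\|_{L^\infty}+\tfrac1k\ \ge\ \eta_0+\tfrac1k,\qquad
\rho_0^k:=\min\{\rho_0,k\}+\tfrac1k\quad\text{on }\Omega^{\eta_0^k},
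\]
and $\bq_0^k:=(\rho_0^k/\rho_0)^{1/2}\bq_0$, set to zero where $\rho_0=0$. They converge to $\eta_0$, $\rho_0$, $\bq_0$ in $H^2$, $L^\gamma$, $L^1$ respectively. Their energies $E_0^k$ converge to $E_0$, and $M_0^k\to M_0$.

We seek a path $c=(\ba,\partial_t\eta)\in C([0,T];Z_n\times Y_k)$, with $\eta(0)=\eta_0^k$ and $\eta>0$, and set
\[
\bu:=\ba(t,x,\zeta)+\zeta\,\partial_t\eta\,\ez,\qquad \bj:=\rho\bu-\eps\nabla\rho .
\]
Thus the boundary conditions hold exactly. The density solves the Neumann problem
\begin{equation}\label{acont}
\frac d{dt}\int_{\Omega^\eta}\rho\varphi=\int_{\Omega^\eta}(\rho\,\partial_t\varphi+\bj\cdot\nabla\varphi)\quad\text{for all smooth }\varphi,\qquad\rho(0)=\rho_0^k .
\end{equation}
For the momentum equation define
\begin{align*}
\cL_k^t(\bp,\psi):={}&\int_0^t\!\int_{\Omega^\eta}\big(\rho\bu\cdot\partial_t\bp+\bu\cdot(\bj\cdot\nabla)\bp+\rho^\gamma\dv\bp-\bS(\nabla\bu):\nabla\bp\big)\\
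&+\int_0^t\!\int_\Gamma\big(\partial_t\eta\,\partial_t\psi-\Delta\eta\Delta\psi+(F+f_k(\eta))\psi\big)\\
&+\int\bq_0^k\cdot\bp(0)+\int_\Gamma v_0\psi(0)-\int(\rho\bu\cdot\bp)(t)-\int_\Gamma(\partial_t\eta\,\psi)(t).
\end{align*}
We require that, for every absolutely continuous path $(\mathbf b,\psi)$ in $Z_n\times Y_k$,
\begin{equation}\label{amom}
\cL_k^t\big(\mathbf b(t,x,\zeta)+\zeta\psi\ez,\ \psi\big)=0,\qquad t\in[0,T].
\end{equation}
At $t=0$ this says that $(\bu,\partial_t\eta)(0)$ is the orthogonal projection of $(\bq_0^k/\rho_0^k,v_0)$ with respect to the kinetic energy.

\subsection{Solvability and uniform estimates}
For given $c$, the substitution $z=\zeta\eta$ turns \eqref{acont} into a linear uniformly parabolic problem with bounded coefficients on a fixed slab. We use the following classical facts (\cite[Chapter III]{LSU}; see \cite[Section 3]{BS} for moving domains). There is a unique variational solution, and it depends continuously on $c$ in $C_tL^2\cap L^2_tH^1$. It lies between $e^{-\Lambda}\inf\rho_0^k$ and $e^{\Lambda}\sup\rho_0^k$, where $\Lambda=\int_0^t\|\dv\bu\|_{L^\infty}$. For $\beta\in C^2(0,\infty)$ it satisfies
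\begin{equation}\label{chain}
\frac d{dt}\int_{\Omega^\eta}\beta(\rho)+\int_{\Omega^\eta}\big(\rho\beta'(\rho)-\beta(\rho)\big)\dv\bu+\eps\int_{\Omega^\eta}\beta''(\rho)|\nabla\rho|^2=0 .
\end{equation}

On constant paths, \eqref{amom} has the form $G[c](t)\,c(t)=g_0+\int_0^tg[c]$, where $G$ is the Gram matrix of the kinetic energy. For bounded $c$ and small times, $G$ is uniformly positive and, by \eqref{acont}, bounded in $H^1$ in time. The vector $g[c]$ is bounded in $L^2$ in time, apart from the fixed integrable term containing $F$. For small $\tau$, the map $c\mapsto G[c]^{-1}(g_0+\int_0^tg[c])$ is therefore a compact continuous self-map of the unit ball around $c(0)$ in $C([0,\tau])$. Schauder's theorem gives a local solution. It is absolutely continuous, so the product rule gives \eqref{amom} for all paths.

Test \eqref{amom} with $(\bu,\partial_t\eta)$ and \eqref{acont} with $|\bu|^2/2$, and take $\beta(s)=s^\gamma/(\gamma-1)$ in \eqref{chain}. This gives
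\begin{equation}\label{aen}
E(t)+k^7\int_\Gamma\big((1/k-\eta(t))^+\big)^2+\int_0^tD+\eps\gamma\int_0^t\!\int\rho^{\gamma-2}|\nabla\rho|^2\le E_0^k+W(t).
\end{equation}
If $X$ is the supremum of the left-hand side, then $W\le\|F\|_{L^1L^2}\sqrt{2X}$, whence
\begin{equation}\label{X1}
X\le2E_0^k+2\|F\|_{L^1L^2}^2 .
\end{equation}
In particular $\eta(t)$ is bounded in $H^2\subset C^{0,1/2}$. If $\eta(t,x)\le1/(2k)$ at some point, then $\eta(t)\le3/(4k)$ on a disc of radius $k^{-2}/C$, and the barrier term in \eqref{aen} is at least $k/C$. Hence $\eta>1/(2k)$ for large $k$.

For fixed $k$ and $n$, the dissipation bounds $\Lambda$ by Lemma \ref{static} and the equivalence of norms in finite dimensions. So $\rho$ stays away from zero, and the kinetic energy bounds $c$. The local solution can thus be continued up to $T$ in steps of fixed length.

Next, \eqref{chain} with $\beta(s)=s\ln s$ reads
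\begin{equation}\label{aent}
\int\rho\ln\rho\,(t)+\int_0^t\!\int\rho\dv\bu+\eps\int_0^t\!\int\frac{|\nabla\rho|^2}\rho=\int\rho_0^k\ln\rho_0^k .
\end{equation}
Since $\rho^{\gamma-2}+\rho^{-1}\ge1$, Lemma \ref{static}, \eqref{aen} and \eqref{aent} give, for every $p<6$,
\begin{equation}\label{unif}
\sup_t\big(E+\|\eta\|_{H^2}\big)+\|\nabla\bu\|_2+\|\bu\|_{L^2L^p}+\sqrt\eps\,\|\nabla\rho\|_2+\sqrt\eps\,\|\nabla\rho^{\gamma/2}\|_2\le C .
\end{equation}
As $\gamma>3$, the momentum $\rho\bu$ is bounded in $L^2L^{s_1}$ and $\rho|\bu|^2$ is bounded in $L^1L^{s_2}$, for some $s_1>2$ and $s_2>1$. Interpolation with the energy bounds yields an $s>1$ such that
\begin{equation}\label{unif2}
\|\rho\bu\|_{2s}+\|\rho|\bu|^2\|_s+\|\rho\bu\|_{L^\infty L^{2\gamma/(\gamma+1)}}\le C .
\end{equation}

Finally, take $(\mathbf b,\psi)=(0,1)$ in \eqref{amom}. We have $\partial_t\zeta=-\zeta\partial_t\eta/\eta$ and $\nabla\zeta=(-\zeta\nabla\eta,1)/\eta$. The boundary conditions give
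\[
\int_{\Omega^\eta}\frac{\partial_zu_3}\eta=\frac d{dt}\int_\Gamma\ln\eta,\qquad\int_{\Omega^\eta}\frac{\nabla'\cdot\bu'}\eta=\int_{\Omega^\eta}\frac{\bu'\cdot\nabla\eta}{\eta^2}.
\]
Therefore
\[
\frac d{dt}\Big(M+\nu\int_\Gamma\ln\eta\Big)=P-R+\int_\Gamma\big(F+f_k(\eta)\big)-\eps\int_{\Omega^\eta}u_3\nabla\rho\cdot\nabla\zeta .
\]
Here $f_k\ge0$ and $|\nabla\zeta|\le Ck^2$, so the time integral of the last term is $O(k^2\sqrt\eps)=O(1/k)$. Since $\eta_0^k\ge\eta_0$, the inequality \eqref{contact} holds for every $t$, with an error which vanishes as $k\to\infty$. Lemma \ref{key} now gives
\begin{equation}\label{unif3}
\int_0^TP+\sup_t\|\ln\eta(t)\|_{L^1}\le C .
\end{equation}

\subsection{Consistency}\label{cons}
We choose $n$ so large that the momentum equation almost holds for test functions outside the Galerkin space.

\begin{lem}\label{consistency}
There are integers $n_k$ such that the solutions $(\rho_k,\bu_k,\eta_k)$ with $n=n_k$ have the following property. Let $\psi$ be smooth, and let $\bp_k$ vanish near $z=0$ and equal $\psi\ez$ near the graph of $\eta_k$. If $\|\bp_k\|_{H^1(0,T;C^5)}=O(\sigma^{-7})$, then $\sup_t|\cL_k^t(\bp_k,\psi)|\to0$.
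\end{lem}

\begin{proof}
Put $\mathbf b(t,x,\zeta):=\bp_k(t,x,\zeta\eta_k)-\zeta\psi\ez$. This field equals $-\zeta\psi\ez$ near $\zeta=0$ and $(1-\zeta)\psi\ez$ near $\zeta=1$. Its odd $2$-periodic extension in $\zeta$ is therefore as smooth as $\mathbf b$. Hence its Fourier truncation $\mathbf b_n\in Z_n$ satisfies
\[
\|\mathbf b-\mathbf b_n\|_{H^1(0,T;C^1)}\le Cn^{-1}\|\mathbf b\|_{H^1(0,T;C^4)}\le C_kn^{-1}O(\sigma^{-7}),
\]
where $C_k$ depends neither on $n$ nor on the test functions. Subtracting \eqref{amom} for the path $(\mathbf b_n,P_k\psi)$ gives
\[
\cL_k^t(\bp_k,\psi)=\cL_k^t(\mathbf b-\mathbf b_n,0)+\cL_k^t\big(\zeta(\psi-P_k\psi)\ez,\ \psi-P_k\psi\big).
\]
By \eqref{unif}, the first term is $C_kn^{-1}O(\sigma^{-7})$, with a larger $C_k$. Choose $n_k\ge C_k\sigma^{-8}$. In the second term, $f_k(\eta_k)$ and the first derivatives of $\zeta$ are $O(k^6)$, while $\|\psi-P_k\psi\|_{C^2}$ decays faster than any power of $k$.
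\end{proof}

\subsection{Weak limits}
We pass to subsequences without comment. By the Aubin--Lions lemma, $\eta_k\to\eta$ in $C([0,T];W^{1,q}(\Gamma))$ for all $q<\infty$, and hence uniformly. Fatou's lemma and \eqref{unif3} bound $\|\ln\eta(t)\|_{L^1}$ for every $t$, so $\eta(t)>0$ a.e. Moreover, $\bu_k\rightharpoonup\bu$ and $\nabla\bu_k\rightharpoonup\nabla\bu$ in $L^2$. The identities
\[
\bu_k=\int_0^z\partial_z\bu_k\quad(z<\eta_k),\qquad\partial_t\eta_k\,\ez=\int_0^{\eta_k}\partial_z\bu_k
\]
pass to the limit and give both boundary conditions. By \eqref{acont}, $\partial_t\rho_k+\dv\bj_k=0$ in $(0,T)\times\Gamma\times\R$, and $\bj_k$ is bounded in $L^2$. Hence $\rho_k\to\rho$ in $C_w([0,T];L^\gamma)$, and $\int\rho(t)=m$ for every $t$.

Let $I\times B\Subset Q_T^\eta$, with $I$ an interval and $B$ a small ball. We shall use the following observation. Suppose that
\begin{equation}\label{prod}
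g_k\text{ is bounded in }L^2(I;L^r(B)),\qquad\int_Bg_k\theta\to0\text{ in }L^2(I)\text{ for all }\theta\in C_c^\infty(B),
\end{equation}
where $1<r<\infty$. Then $\mathcal Tg_k\to0$ in $L^2(I;V)$ for every compact operator $\mathcal T:L^r(B)\to V$, because $\mathcal T$ is a norm limit of finite-rank operators built from such $\theta$. If $r>6/5$, we may take the embedding into $H^{-1}(B)$, and so $g_k\bu_k\to0$ in distributions.

With $g_k=\rho_k-\rho$ this gives $\rho_k\bu_k\rightharpoonup\rho\bu$. Now apply Lemma \ref{consistency} to $(\boldsymbol\theta,0)$, where $\boldsymbol\theta\in C_c^\infty(B)$ is cut off in time outside $I$. It shows that on $I$ the function $t\mapsto\int\rho_k\bu_k\cdot\boldsymbol\theta$ is uniformly within $o(1)$ of a sequence bounded in $W^{1,1}(I)$. Consequently
\begin{equation}\label{aet}
(\rho_k\bu_k)(t)\rightharpoonup(\rho\bu)(t)\quad\text{in }L^{2\gamma/(\gamma+1)}(B)\text{ for a.a. }t\in I .
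\end{equation}
Thus \eqref{prod} holds for $g_k=\rho_k\bu_k-\rho\bu$ with $r=2$, and $\rho_k\bu_k\otimes\bu_k\rightharpoonup\rho\bu\otimes\bu$. By \eqref{unif2}, both weak limits hold globally, in $L^{2s}$ and $L^s$ respectively.

Let $\tilde\bu$ be the extension from Lemma \ref{static}, and set $\rho=\rho_0$, $\tilde\bu=0$ for $t<0$. Then $\partial_t\rho+\dv(\rho\tilde\bu)=0$ in $(-\infty,T)\times\Gamma\times\R$, with $\rho\in L^\infty L^\gamma$ and $\tilde\bu\in L^2W^{1,r}$, where $1/\gamma+1/r\le1$. Under these conditions the DiPerna--Lions theorem (\cite{DL}, \cite[Section 6.2]{NS}) gives
\[
\partial_t\beta(\rho)+\dv(\beta(\rho)\tilde\bu)+\big(\rho\beta'(\rho)-\beta(\rho)\big)\dv\tilde\bu=0
\]
for $\beta\in C^1$ with bounded derivative. The choices $\beta(s)=sB(s)$ and $\beta(s)=s\ln s$ follow by dominated convergence: use $\beta(s+\delta)-\beta(\delta)$ and cut off $\beta'$ at infinity. The first choice is Definition \ref{def}(3). The second gives, for a.a.\ $t$,
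\begin{equation}\label{ent}
\int\rho\ln\rho\,(t)+\int_0^t\!\int\rho\dv\bu=\int\rho_0\ln\rho_0 .
\end{equation}

\subsection{Strong convergence of the density}
Fix $\xi\in C_c^\infty(I\times B)$. Let $J$ be spatial mollification at scale $\sigma$ with an even kernel. On $\R^3$ put $\cA:=J\nabla\Delta^{-1}$ and $\cB:=J\nabla^2\Delta^{-1}$. The operator $\cB$ is bounded on every $L^p$, $1<p<\infty$, uniformly in $k$.

Let $(r,\bq)$ be either $(\rho_k,\bj_k)$ or $(\rho_k-\rho,\bj_k-\rho\bu)$, so that $\partial_tr+\dv\bq=0$. Put $g:=r\partial_t\xi+\bq\cdot\nabla\xi$ and $\bp_k:=\xi\cA(\xi r)$. Then
\[
\partial_t\bp_k=\partial_t\xi\,\cA(\xi r)-\xi\cB(\xi\bq)+\xi\cA g ,
\]
so Lemma \ref{consistency} applies to $(\bp_k,0)$. The viscous term is the integral of $\nu\dv\bu_k\dv\bp_k+\mu\curl\bu_k\cdot\curl\bp_k$, and $\curl\bp_k=\nabla\xi\times\cA(\xi r)$. We obtain, with norms taken on $I\times B$,
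\begin{equation}\label{flux}
\begin{split}
\iint\xi(\rho_k^\gamma-\nu\dv\bu_k)J(\xi r)={}&\iint\xi\bu_k\cdot\big[\rho_k\cB(\xi\bq)-\cB(\xi r)\bj_k\big]\\
&+O\big(\|\cA(\xi r)\|_\infty+\|\cA g\|_2\big)+o(1).
\end{split}
\end{equation}
The right-hand side is bounded by \eqref{unif} and \eqref{unif2}, since $\frac16+\frac12+\frac1\gamma<1$.

The mollifier on the left is harmless. The embedding $L^\infty L^2\cap L^2H^1\subset L^{10/3}$, applied to $\rho_k^{\gamma/2}$, gives $\|\rho_k^\gamma\|_{5/3}\le C\eps^{-3/5}$. Interpolation between $L^2$ and $L^3$ gives $\|(J-1)(\xi\rho_k)\|_{5/2}\le C(\sigma/\sqrt\eps)^{2/5}=C\eps$. So we may replace $J(\xi\rho_k)$ by $\xi\rho_k$. The first choice of $(r,\bq)$ now shows that $\rho_k$ is bounded in $L^{\gamma+1}_{loc}(Q_T^\eta)$. In turn, this allows us to replace $J(\xi\rho)$ by $\xi\rho$.

For the second choice, we claim that the right-hand side of \eqref{flux} tends to zero. The terms containing $\eps\nabla\rho_k$ are $O(\sqrt\eps)$. We may thus replace $\bj_k$ by $\rho_k\bu_k$ and $\bq$ by $\bw:=\rho_k\bu_k-\rho\bu$. The operator $\nabla\Delta^{-1}$ is compact from $L^\gamma(B)$ to $C_{loc}$ and from $L^2(B)$ to $L^2_{loc}$. Hence $\cA(\xi r)\to0$ uniformly, and $\cA g\to0$ in $L^2$ by \eqref{prod} and \eqref{aet}.

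It remains to check \eqref{prod} for $\mathbf G_k:=\xi[\rho_k\cB(\xi\bw)-\cB(\xi r)\rho_k\bu_k]$. This sequence is bounded in $L^2L^p$ with $\frac1p=\frac12+\frac1\gamma<\frac56$. For $\theta\in C_c^\infty(B)$, the symmetry of $\cB$ gives
\[
\int\theta\mathbf G_k=\int\cB(\theta\xi\rho)\,\xi\bw-\int\theta\xi\,\cB(\xi r)\,\rho\bu+\int[\cB,\theta](\xi r)\,\xi\bw .
\]
The exponent dual to $2\gamma/(\gamma+1)$ is smaller than $\gamma$, so all three terms are bounded uniformly in $t$. For a.a.\ $t$, the first two tend to zero by \eqref{aet} and $r(t)\rightharpoonup0$. So does the third, because
\[
[\cB,\theta]=[\nabla^2\Delta^{-1},\theta]J+\nabla^2\Delta^{-1}[J,\theta],
\]
where the first commutator on the right has a weakly singular kernel and is compact on $L^\gamma(B)$, and the second has norm $O(\sigma)$. This proves the claim, that is,
\[
\iint\xi^2(\rho_k^\gamma-\nu\dv\bu_k)(\rho_k-\rho)\to0 .
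\]

We have $\rho_k^\gamma(\rho_k-\rho)\ge\rho^\gamma(\rho_k-\rho)$, and the right-hand side tends weakly to zero on $I\times B$. The sequence $\rho_k\dv\bu_k$ is bounded in $L^{2\gamma/(\gamma+2)}$, and its weak limit is therefore at least $\rho\dv\bu$ almost everywhere. Comparing \eqref{aent} with \eqref{ent}, we find
\[
\limsup_k\int\rho_k\ln\rho_k\,(t)\le\int\rho\ln\rho\,(t)\quad\text{for a.a. }t .
\]
Strict convexity of $s\ln s$ upgrades weak convergence to $\rho_k\to\rho$ in $L^1$, and hence a.e. In particular $\rho_k^\gamma\to\rho^\gamma$ in $L^1_{loc}(Q_T^\eta)$.

Furthermore, $\sqrt{\rho_k}\,\bu_k\to\sqrt\rho\,\bu$ in $L^2$, since it converges weakly and the norms converge. By \eqref{unif2}, $\rho_k\bu_k\to\rho\bu$ in $L^p$ for some $p>2$.

\subsection{The contact and energy inequalities}
Every term of $R_k$ is the product of a factor from each of the lists
\[
\zeta_k\rho_ku_{k,3},\quad\zeta_k\rho_ku_{k,3}\nabla\eta_k,\quad\frac{\nabla\eta_k}{\eta_k},\quad\zeta_k\frac{\nabla\eta_k}{\eta_k}
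\qquad\text{and}\qquad
\frac{\partial_t\eta_k}{\eta_k},\quad\frac{\bu_k'}{\eta_k},\quad\nabla\bu_k .
\]
The second list is bounded in $L^2$ by Lemma \ref{static}. It converges weakly to the expected limits, as one sees on compact subsets of $Q_T^\eta$.

The first list converges strongly in $L^2$. For the first two entries this follows from the convergence of $\rho_k\bu_k$ in $L^p$, $p>2$. The third converges a.e., and its squared norm is $\int_{G_T}|\nabla\eta_k|^2/\eta_k$. These norms converge, because the integrands converge a.e.\ and are bounded in $L^2(G_T)$ by Lemma \ref{static}. The fourth entry follows from the third.

Thus $\int_0^tR_k\to\int_0^tR$, and also $M_k\rightharpoonup M$ in $L^2(0,T)$. Multiply the approximate contact inequality by a non-negative function of time, integrate, and apply Fatou's lemma to $P_k$ and $-\ln\eta_k$. This gives \eqref{contact}, and \eqref{unif3} gives $P\in L^1(0,T)$. In the same way, \eqref{energy} follows from \eqref{aen} by weak lower semicontinuity.

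\subsection{The momentum equation}
First let $(\bp,\psi)$ be admissible with $\bp=0$ near the bottom and $\bp=\psi\ez$ near the graph of $\eta$. Then $\psi$ vanishes near $\{\eta=0\}$, so $f_k(\eta_k)\psi=0$ for large $k$. Also $\dv\bp$ vanishes near both walls, so the local convergence of the pressure suffices; short time intervals are controlled by its bound in $L^\infty L^1$. Lemma \ref{consistency} gives $\cL(\bp,\psi)=0$. We extend this identity in three steps.

\emph{Step 1: $\psi=0$.} Let $S$ be smooth, with $S(s)=0$ for $|s|\le1$ and $S(s)=s$ for $|s|\ge2$. The field with components $\delta S(\varphi_i/\delta)$ vanishes near both walls. As $\delta\to0$ it converges uniformly to $\bp$. Its derivatives converge boundedly and a.e., since the derivatives of $\varphi_i$ vanish a.e.\ on $\{\varphi_i=0\}$. Hence $\cL(\bp,0)=0$.

\emph{Step 2: $\psi$ is supported in $\{\eta>0\}$.} Let $\omega$ be smooth, with $\omega=0$ on $(-\infty,1]$ and $\omega=1$ on $[2,\infty)$. For small $\delta$, the pair $(\omega(z/\delta)\psi\ez,\psi)$ is of the kind treated first. Its difference from $(\bp,\psi)$ is covered by Step 1.

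\emph{Step 3: the general case.} Step 1 covers the horizontal components, so let $\bp=\varphi\ez$. Put $\chi:=\omega(\eta/\delta)$. Applying Step 2 with mollifications of $\chi$ gives $\cL(\chi\varphi\ez,\chi\psi)=0$. Since $\varphi$ vanishes at $z=0$ and $\psi=\varphi|_{z=\eta}$, we have $|\varphi|+|\psi|\le C\eta$ in the fluid domain and $|\nabla\psi|\le C(\eta+|\nabla\eta|)$. Therefore
\begin{gather*}
(|\varphi|+|\psi|)|\partial_t\chi|\le C|\partial_t\eta|\mathbf 1_{\{\eta\le2\delta\}},\qquad|\varphi\nabla\chi|\le C|\nabla\eta|\mathbf 1_{\{\eta\le2\delta\}},\\
|\Delta(\chi\psi)-\chi\Delta\psi|\le C\big(|\nabla\eta|+|\nabla\eta|^2/\eta+|\Delta\eta|\big)\mathbf 1_{\{\eta\le2\delta\}} .
\end{gather*}
As $\delta\to0$, the first and third bounds tend to zero in $L^2$, and the second in every $L^q$, $q<\infty$. The pressure term contains no derivative of $\chi$, because $\dv(\chi\varphi\ez)=\chi\partial_z\varphi$. Finally $\chi\to1$ a.e., also at $t=0$. By \eqref{unif2} and dominated convergence, $\cL(\bp,\psi)=0$. This proves Theorem \ref{main1}. \qed

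\section{Detachment of all contact -- proof of Theorem \ref{main2}}\label{sec5}

Fix a constant $c_\Gamma$ such that, for $f\in H^2(\Gamma)$,
\begin{equation}\label{osc}
|f(x)-f(y)|\le c_\Gamma\min\{1,|x-y|^{1/2}\}\,\|\Delta f\|_{L^2}.
\end{equation}
Suppose that $\min_\Gamma\eta(t)\le h$ for all $t\in(0,T)$. We shall bound $T$.

First, $E(t)+\int_0^tD\le X$ for a.a.\ $t<T$, with $X$ independent of $T$. In case (1), the inequality $W\le\|F\|_{L^1L^2}\operatorname{ess\,sup}\sqrt{2E}$ and \eqref{energy} allow $X:=2E_0+2\|F\|_{L^1L^2}^2$. In case (2), \eqref{osc} gives
\[
W\le K\big(h+c_\Gamma\|\Delta\eta\|_{L^2}+\|\eta_0\|_{L^\infty}\big)\le K\big(h+\|\eta_0\|_{L^\infty}\big)+c_\Gamma^2K^2+E/2,
\]
so we may take
\begin{equation}\label{X2}
X:=2E_0+2K\big(h+\|\eta_0\|_{L^\infty}\big)+2c_\Gamma^2K^2 .
\end{equation}
In both cases set
\begin{equation}\label{A}
H:=h+c_\Gamma\sqrt{2X},\qquad A:=m^\gamma|\Gamma|^{1-\gamma}H^{-\gamma}.
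\end{equation}
By \eqref{osc} we have $\eta\le H$, and H\"older's inequality gives
\[
m^\gamma\le\Big(\int_{\Omega^\eta}\frac{\rho^\gamma}\eta\Big)\Big(\int_\Gamma\eta^{\gamma/(\gamma-1)}\Big)^{\gamma-1}\le P\,|\Gamma|^{\gamma-1}H^\gamma .
\]
Thus $P\ge A$. Since $\|\eta(t)\|_{H^2}$ is bounded in terms of $H$ and $X$, Lemma \ref{key} yields
\[
At+\int_0^t\!\int_\Gamma F\le C(1+\sqrt t)\qquad\text{for a.a. }t<T,
\]
with $C$ independent of $T$ and of the solution. The left-hand side is at least $At-|\Gamma|^{1/2}\|F\|_{L^1L^2}$ in case (1), and equals $(A+\int_\Gamma F)t$ in case (2). It grows linearly in both cases, so $T$ is bounded in terms of the data. \qed

\section{Detachment at a point -- proof of Theorem \ref{main3}}\label{sec6}

For $\kappa>0$, let $F\ge0$ be smooth, with $\int_\Gamma F=\kappa$ and support within distance $\kappa^{-2}$ of $x_0$. Suppose that $\eta(t,x_0)=0$ for all $t\in(0,T)$. By \eqref{osc},
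\[
W(t)\le\int_\Gamma F\eta(t)\le\kappa\cdot c_\Gamma\kappa^{-1}\|\Delta\eta(t)\|_{L^2}\le c_\Gamma^2+E(t)/2 .
\]
Hence $E(t)+\int_0^tD\le2E_0+2c_\Gamma^2$, and $\|\eta(t)\|_{H^2}$ is bounded independently of $\kappa$. Lemma \ref{key} gives $\kappa T\le C(1+\sqrt T)$, with $C$ independent of $\kappa$ and of the solution. This fails for large $\kappa$. \qed

\appendix
\section{Two technical lemmas}

In this appendix, $\|\cdot\|_p$ is the norm of $L^p(\Omega^\eta)$ at a fixed time.

\begin{lem}\label{static}
Let $\eta\in H^2(\Gamma)$ be positive a.e., and let $\bu\in H^1_{0z}(\Omega^\eta)$ have trace $v\ez$ on the graph. Then:
\begin{enumerate}
\item $\|\bu/\eta\|_2\le\|\partial_z\bu\|_2$ and $\|v/\eta\|_2\le\|\partial_z\bu\|_2$.
\item $\mu\|\nabla\bu\|_2^2\le\int_{\Omega^\eta}\bS(\nabla\bu):\nabla\bu$.
\item For $r<2$ and $p<6$, the field $\bu$ has an extension $\tilde\bu$ to $\Gamma\times\R$ with $\|\tilde\bu\|_{W^{1,r}}+\|\tilde\bu\|_{L^p}\le C\|\nabla\bu\|_2$. Here $C$ depends only on $r$, $p$, $\Gamma$ and a bound for $\|\eta\|_{H^2}$.
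\item $\big\||\nabla\eta|^2/\eta\big\|_{L^2(\Gamma)}\le3\|\Delta\eta\|_{L^2(\Gamma)}$. In particular, $\|\nabla\eta/\eta\|_2^2=\int_\Gamma|\nabla\eta|^2/\eta\le3|\Gamma|^{1/2}\|\Delta\eta\|_{L^2(\Gamma)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On almost every vertical segment, both $|\bu|^2$ and $v^2$ are at most $\eta\int_0^\eta|\partial_z\bu|^2dz$. Divide by $\eta^2$ and integrate.

For (2) and (3), extend $\bu$ by zero to $U:=\{z<\eta\}$. Then $\bu\in H^1(U)$, since a test function in $U$ meets $\{z=0\}$ only over a compact subset of $\{\eta>0\}$. Shifting upwards and mollifying, we approximate $\bu$ in $H^1(U)$ by fields which are smooth on $\Gamma\times\R$ and vanish for $z<-1$. Their traces on the graph converge in $L^2(\Gamma)$.

(2) The trace of $\bu'$ vanishes. Gauss' formula for the approximations therefore shows that the extension of $\bu'$ by zero above the graph is in $H^1(\Gamma\times\R)$. Shifting it downwards and mollifying gives $\bu'\in H^1_0(U)$. Of any two distinct indices one is horizontal, so integration by parts gives $\int\partial_iu_j\,\partial_ju_i=\int\partial_iu_i\,\partial_ju_j$ for all $i,j$. Hence
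\[
\int_{\Omega^\eta}\bS(\nabla\bu):\nabla\bu=\mu\|\nabla\bu\|_2^2+\Big(\frac\mu3+\lambda\Big)\|\dv\bu\|_2^2 .
\]

(3) Put $\tilde\bu(x,z):=\bu(x,\min\{z,2\eta(x)-z\})$. The reflection in the graph preserves volume. The chain rule, applied to the approximations, gives
\[
\|\nabla\tilde\bu\|_{L^r}\le C\|(1+|\nabla\eta|)\nabla\bu\|_r\le C\|\nabla\bu\|_2,
\]
because $\nabla\eta\in L^q$ for all $q<\infty$. As $\tilde\bu$ is supported in $0\le z\le2\max\eta$, the Poincar\'e and Sobolev inequalities on a flat slab complete the proof.

(4) For smooth $\eta>0$, integrate $\dv(|\nabla\eta|^2\nabla\eta/\eta)$ over $\Gamma$. Since $\|\nabla^2\eta\|_{L^2}=\|\Delta\eta\|_{L^2}$, we get
\[
\int_\Gamma\frac{|\nabla\eta|^4}{\eta^2}=\int_\Gamma\frac{|\nabla\eta|^2\Delta\eta+2\nabla^2\eta\,\nabla\eta\cdot\nabla\eta}{\eta}\le3\Big\|\frac{|\nabla\eta|^2}\eta\Big\|_{L^2}\|\Delta\eta\|_{L^2}.
\]
The general case follows by mollification and Fatou's lemma.
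\end{proof}

\begin{lem}\label{key}
Suppose that $(\rho,\bu,\eta)$ satisfies the boundary conditions, that $\eta>0$ a.e., and that \eqref{contact} holds. If $\|\eta(t)\|_{H^2}+E(t)+\int_0^tD\le N$ for a.a.\ $t<T$, then for a.a.\ $t<T$
\[
\int_0^t\!\int_\Gamma F+\int_0^tP+\nu\int_\Gamma(\ln\eta(t))^-\le C(1+\sqrt t).
\]
The constant depends only on $N$, $\Gamma$, $\gamma$, $\mu$, $\lambda$ and upper bounds for $|M_0|$ and $-\int_\Gamma\ln\eta_0$. In particular, it depends neither on $T$ nor on $F$.
\end{lem}

\begin{proof}
Since $\gamma>3$, there are $p<6$ and $q<\infty$ with $\frac1\gamma+\frac1p+\frac1q=\frac12$. By $0\le\zeta\le1$, H\"older's inequality and Lemma \ref{static},
\begin{align*}
|R|&\le\|\rho\|_\gamma\|\bu\|_p\big\|1+|\nabla\eta|\big\|_q\Big(\Big\|\frac{\partial_t\eta}\eta\Big\|_2+\Big\|\frac\bu\eta\Big\|_2\Big)+C\Big\|\frac{\nabla\eta}\eta\Big\|_2\Big(\Big\|\frac\bu\eta\Big\|_2+\|\nabla\bu\|_2\Big)\\
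&\le C\big(D+\sqrt D\big).
\end{align*}
Hence $\int_0^t|R|\le C(N+\sqrt{Nt})$. Moreover, $|M|\le\|\rho\|_1^{1/2}\|\sqrt\rho\,\bu\|_2+|\Gamma|^{1/2}\|\partial_t\eta\|_{L^2(\Gamma)}\le C$, and $(\ln\eta)^+\le\eta\le C$. Insert these bounds into \eqref{contact}.
\end{proof}

\end{document}
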